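\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\An}{\mathcal A}
\newcommand{\Yn}{\mathcal Y}
\newcommand{\Kn}{\mathcal K}
\newcommand{\de}{\partial}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Linear Growth and Non-Existence in $L^\infty$\\ for the Riesz Transform Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 2d Euler equations with Riesz forcing,
\[\de_t\omega+u\cdot\nabla\omega=R\omega,\]
where $R$ is a second order Riesz transform other than a multiple of the identity. Elgindi and Shikh Khalil found smooth solutions, initially bounded in $C^\alpha$, whose $L^\infty$ norm grows like $\log(1+t/\alpha)$ for a time that tends to zero with $\alpha$. We construct smooth solutions that grow like $t/\alpha$, the rate of the linear equation, on a time interval independent of $\alpha$. For short times no solution grows faster. We also construct small, bounded, compactly supported data whose unique weak solution satisfies $|\omega(t)|_{L^p}\approx 1+tp$ for all large $p$. The vorticity is then unbounded at every positive time of a fixed interval. Instantaneous loss of boundedness also occurs for continuous data.
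\end{abstract}

\section{Introduction}

In two dimensions the Euler equations transport the vorticity. This conserves its $L^\infty$ norm and leads to Yudovich's global theory of bounded vorticity \cite{Y1}. The conservation law is lost as soon as one adds a linear force:
\begin{equation}\label{vel}
\de_tu+u\cdot\nabla u+\nabla p=Au,\qquad \nabla\cdot u=0,\qquad x\in\RR^2 .
\end{equation}
Here $A$ is a constant matrix. The vorticity $\omega=\nabla^\perp\cdot u$ now solves
\begin{equation}\label{ER}
\de_t\omega+u\cdot\nabla\omega=R\omega,\qquad u=\nabla^\perp\Delta^{-1}\omega,\qquad R=\sum_{i,j}b_{ij}\de_i\de_j\Delta^{-1}.
\end{equation}
Every real symmetric matrix $b$ arises from some $A$. We assume throughout that $b$ is not a multiple of the identity, so that $R$ is unbounded on $L^\infty$.

Constantin and Vicol \cite{CV} proved global regularity for such equations in the presence of weak dissipation. Without dissipation, Elgindi and Masmoudi \cite{EM} showed that arbitrarily small vorticity can reach a fixed size in arbitrarily short time. Elgindi and Shikh Khalil \cite{ESK} then proved strong ill-posedness. Their smooth solutions satisfy
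\begin{equation}\label{old}
|\omega(t)|_{L^\infty}\ge|\omega_0|_{L^\infty}+c\log\Big(1+\frac{ct}{\alpha}\Big),\qquad 0\le t\le c\alpha|\log\alpha|,
\end{equation}
and reach size $\log|\log\alpha|$. Their method has since been applied to the Boussinesq and axisymmetric Euler equations \cite{BHI} and to 2d Euler in $BMO$ \cite{SK}. To our knowledge, \eqref{old} is the fastest growth known for \eqref{ER}, and no bounded datum without a bounded solution was known. The goal of this work is to remove the logarithm from \eqref{old}, to do so on a fixed time interval, and to deduce non-existence.

\subsection{Statement of the main results}

In the three theorems, $T_0,c,C$ are positive constants depending only on $R$.

\begin{theorem}\label{T1}
Let $0<\delta\le1$ and $0<\alpha\le c\delta$. There is a smooth $\omega_0$, supported in the unit disk, with
\[|\omega_0|_{L^\infty}=\delta,\qquad |\omega_0|_{C^\alpha}\le4\delta,\]
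such that the solution of \eqref{ER} is smooth on $[0,T_0]$ and
\[\delta\Big(1+\frac{ct}{\alpha}\Big)\le|\omega(t)|_{L^\infty}\le\delta\Big(1+\frac{Ct}{\alpha}\Big),\qquad0\le t\le T_0 .\]
\end{theorem}

By a \emph{weak solution} on $[0,T]$ we mean a distributional solution of \eqref{vel} with $u\in C([0,T];L^2)\cap L^\infty(0,T;H^1)$.

\begin{theorem}\label{T2}
Let $0<\delta\le1$. There is a mean zero $\omega_0$, supported in the unit disk and smooth away from the origin, with $|\omega_0|_{L^\infty}\le\delta$, that has exactly one weak solution on $[0,T]$ for each $T\le T_0$. This solution satisfies
\begin{equation}\label{Lp}
c\delta(1+tp)\le|\omega(t)|_{L^p}\le C\delta(1+tp),\qquad0\le t\le T_0,\quad C/\delta\le p<\infty .
\end{equation}
Given any positive function $\theta(p)=o(p)$, the same holds for a continuous $\omega_0$, with \eqref{Lp} replaced by
\[\limsup_{p\to\infty}\frac{|\omega(t)|_{L^p}}{\theta(p)}=\infty\qquad\text{for every }0<t\le T_0 .\]
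In particular, neither datum has a weak solution with bounded vorticity on any time interval.
\end{theorem}

The last result shows that the rate in Theorem \ref{T1} cannot be improved for short times.

\begin{theorem}\label{T3}
Let $0<\alpha<\delta\le1$, and let $\omega_0$ be any smooth function supported in the unit disk with $|\omega_0|_{C^\alpha}\le4\delta$. For $0\le t\le c\sqrt{\alpha/\delta}$ the solution of \eqref{ER} is smooth and satisfies $|\omega(t)|_{L^\infty}\le|\omega_0|_{L^\infty}+C\delta t/\alpha$.
\end{theorem}

\begin{remark}
We do not prove the upper bound of Theorem \ref{T3} for all data up to time $T_0$. We also do not decide whether all smooth solutions of \eqref{ER} are global.
\end{remark}

\subsection{Comparison with earlier work and the effect of transport}

The data of \cite{ESK} have the form $f(r^\alpha)\sin2\theta$. After a dilation, which is a symmetry of \eqref{ER}, they are supported in the unit disk and bounded in $C^\alpha$. So $\alpha$ has the same meaning in \eqref{old} and in Theorem \ref{T1}, and the total inflation improves from $\log|\log\alpha|$ to $1/\alpha$.

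The linear equation $\de_tf=Rf$ produces growth $t/\alpha$ from $C^\alpha$ data, and $L^p$ norms of size $tp$ from bounded data. For the data of \cite{ESK}, the flow sweeps the vorticity into a thin sector where it no longer contributes to $R\omega$, and the logarithmic rate is sharp. This led to the suggestion in \cite{ESK} that transport weakens the $\log$ singularity of the linear equation to a $\log\log$ singularity. The latter lies in Yudovich's extended class \cite{Y2}, which was taken as a sign in favor of global regularity. Theorems \ref{T1} and \ref{T2} show that the weakening depends on the data. The nonlinear equation can follow the linear rates exactly, and it can leave the class of \cite{Y2} at once.

\subsection{A short discussion of the proof}

Choose axes in which $b$ is diagonal. Then vorticity that is odd in both variables stays so. A smoothed Bahouri--Chemin cross \cite{BC} spread over $1/\alpha$ scales sustains a hyperbolic flow $L(t)(-x_1,x_2)$ near the origin, with $L\approx1/\alpha$, for a fixed time. By symmetry, however, $R\omega$ vanishes at the origin.

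Now place weak vorticity without this symmetry deep inside the hyperbolic flow. A particle contributes to $R\omega$ at the center with one sign before it crosses the diagonal $|x_1|=|x_2|$, and with the other sign afterwards. If $L$ is constant, the two contributions cancel. If $L$ oscillates on the time scale $\alpha$ of one crossing, they do not. By timing the arrival of the particles, we obtain a net gain of a fixed sign in each of $t/\alpha$ periods. Accordingly, our solution has three nested layers. The first creates the strain, the second makes it oscillate, and the third turns the oscillation into growth.

The flow deforms by a factor $e^{ct/\alpha}$, so the data must be placed with exponential precision. We let a fixed point argument place them. It also determines the incoming separatrix backward in time and the outgoing one forward in time, as in the Lyapunov--Perron method. The estimates close because, in logarithmic coordinates adapted to the separatrices, the large hyperbolic flow is a translation.

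Several ingredients come from earlier work. The use of layers that see only the linear part of the previous velocity follows C\'ordoba and Mart\'inez-Zoroa \cite{CM}. Passing from inflation to non-existence by gluing follows Bourgain and Li \cite{BL}. Our elliptic estimate is a scale-invariant form of tangential regularity \cite{Ch,DK}, and the computation of the strain is in the spirit of \cite{KS,ESK}. Schauder's theorem was used near the Bahouri--Chemin cross, for steady states, in \cite{EH}. Theorem \ref{T3} is a short application of Vishik's estimate \cite{V}, similar to the lifespan bounds of \cite{D}.

\subsection{Organization}

Section \ref{model} introduces the model for one layer and states its properties. Section \ref{elliptic} contains the embedding and elliptic estimates, which are used in Section \ref{modelest} to solve the model. Section \ref{remainder} bounds the remainder created when a layer is added to a solution. The theorems are proved in Section \ref{main}.

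\subsection{Notation}

After a rotation we may assume that
\[R=b_0+\kappa(\de_{11}-\de_{22})\Delta^{-1},\qquad\kappa\ne0 .\]
We use $\nabla^\perp=(-\de_2,\de_1)$. Then $R\omega$ is a linear combination of the off-diagonal entries $\de_1u_2$ and $\de_2u_1$ of $\nabla u$. A function is \emph{even} if $f(-x)=f(x)$, and \emph{odd-odd} if it is odd in each variable. We write $D=\operatorname{diag}(-1,1)$, $\DD_r=\{|x|<r\}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The $\Delta_j$ are Littlewood--Paley projections, and H\"older norms include the supremum norm. Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ depend only on $R$. We use the standard facts that \eqref{ER} has a unique local smooth solution for $C_c^\infty$ data, and that it continues as long as $|\nabla u|_{L^\infty}$ is bounded.

\section{Leading Order Model}\label{model}

To leading order, a very small layer feels only the gradient $B(t)$ of the surrounding velocity. This gives the model
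\begin{equation}\label{EB}
\de_t\omega+(B(t)x+u)\cdot\nabla\omega=R\omega,\qquad u=\nabla^\perp\Delta^{-1}\omega .
\end{equation}
The layer will have amplitude $\delta$ and occupy about $N$ scales. Its own strain $\delta N$ will be a small fraction $\eta$ of a number $\lambda$ that bounds the outer strain:
\begin{equation}\label{par}
0<\eta\le\eta_0,\qquad0<T\le\eta^2,\qquad0<\delta\le1,\qquad\delta N\ge1/\eta,\qquad\lambda=\delta N/\eta .
\end{equation}
Note that $\lambda T\le\eta N$. We assume that $B=LD+E$, where $L(t)$ and the trace-free matrix $E(t)$ are continuous on $[0,T]$, $|L|\le2\lambda$ and $|E|\le1$. Set
\[\Lambda(t)=2\int_0^tL(\tau)\,d\tau .\]
Fix an even, nonnegative $\phi\in C_c^\infty(-1,1)$ with $\int\phi=1$, and let
\[h_1=\frac1{2\pi}\sech^2*\,\phi,\qquad h_2=\frac{|\kappa|}{\pi}\sech*\,\phi .\]
When $L\ge\lambda/2$, a \emph{signal} is a measurable $g:\RR\to[-1,1]$ that vanishes outside $[0,\Lambda(T)]$.

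\begin{proposition}\label{P}
If $\eta_0$ is small enough, then in each of the three cases below \eqref{EB} has an even solution on $[0,T]$ such that $\omega_0$ is supported in $\DD_1$, $|\omega_0|_{L^\infty}\le\delta$, $|\nabla u|_{L^\infty}\le C\delta N$, and
\begin{equation}\label{decay}
|\nabla\omega_0|_{L^\infty}+\sup_{t\le T}\Big(|\nabla\omega|_{L^4}+|\langle x\rangle^{5/4}\nabla u|_{L^4}+|\langle x\rangle^{1/4}u|_{L^4}\Big)\le e^{CN}.
\end{equation}
\begin{itemize}
\item[(a)] If $E=0$, we can arrange that $\de_2u_2(t,0)=\delta N\big(\frac2\pi+O(\eta)\big)$.
\item[(b)] If $E=0$, $L\ge\lambda/2$ and $g$ is a signal, we can arrange that
\[\de_2u_2(t,0)=\delta N\big((h_1*g)(\Lambda(t))+O(\eta)\big).\]
\item[(c)] If $L\ge\lambda/2$ and $g$ is a signal, we can arrange that $\omega_0=\delta$ on $\DD_{e^{-5N}}$ and
\[R\omega(t,0)=\delta N\big((h_2'*g)(\Lambda(t))+O(\eta)\big).\]
\end{itemize}
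In cases (a) and (b), $\omega$ is odd-odd and $\omega_0=0$ on $\DD_{e^{-3N}}$.
\end{proposition}

The next two sections prove this proposition.

\section{Embedding and Elliptic Estimates}\label{elliptic}

On each open quadrant of the $y$-plane we use the coordinates
\[z=(\log|y_1|,\log|y_2|),\qquad\zeta=z_2-z_1 .\]
A function $f(y)$ thus gives four functions $f^\sigma(z)$ on $\RR^2$. H\"older norms in these coordinates carry a subscript $z$. Define
\begin{gather*}
[f]=\max_\sigma|\nabla_zf^\sigma|_{C_z^{1/2}}+\max_{\sigma,\sigma'}|f^\sigma-f^{\sigma'}|_{L^\infty},\qquad |f|_\An=|f|_{L^\infty}+N[f],\\
\|f\|_t=[f]+e^{-(5+t/T)N}\big(|f|_{L^2}+|\nabla f|_{L^4}\big),\qquad0\le t\le T .
\end{gather*}
The $L^2$ and $L^4$ norms are taken in $y\in\RR^2$. For a function $k(s)$ on $\RR$ let
\[|k|_\Yn=|k|_{L^\infty}+N|k'|_{C^{1,1/2}} .\]
Both $\An$ and $\Yn$ are algebras, with constants independent of $N\ge1$. The norm of $\An$ is invariant under positive dilations of either variable.

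\begin{lemma}\label{emb}
We have $|f|_{BMO}\le C[f]$ and $|f|_\An\le CN\|f\|_t$.
\end{lemma}

\begin{proof}
The first bound holds because $|f(y)-f(y')|\le[f](1+|z-z'|)$ and $\log|y_i|\in BMO$. For the second, sum
\[|\Delta_jf|_{L^\infty}\le C\min\big(2^j|f|_{L^2},\ |f|_{BMO},\ 2^{-j/2}|\nabla f|_{L^4}\big)\]
over $j\in\mathbb Z$, using the middle bound for $|j|\le20N$.
\end{proof}

Fix a smooth function $s$ on $\RR^2\setminus\{0\}$, invariant under coordinate reflections and under $y_1\leftrightarrow y_2$, such that $s(ay)=s(y)+\log a$ for $a>0$ and
\[s(y)=\log|y_1|\quad\text{on }\Sigma=\{|y_2|\le|y_1|/2\}.\]
To a pair $k=(k_1,k_2)$ of functions on $\RR$ we associate the odd map
\begin{equation}\label{Theta}
\Theta(y)=\big(y_1+k_2(s(y))y_2,\ y_2+k_1(s(y))y_1\big).
\end{equation}
Smooth $0$-homogeneous functions have bounded $z$-derivatives of all orders. Hence, for $|k|_\Yn\le\eta_*$ with $\eta_*$ a small absolute constant, $\Theta$ is a bi-Lipschitz homeomorphism of $\RR^2$ and
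\begin{equation}\label{Thest}
|\nabla\Theta-I|_\An+|(\nabla\Theta)^{-1}-I|_\An+\big||y|\nabla^2\Theta\big|_{L^\infty}\le C|k|_\Yn .
\end{equation}

\begin{proposition}\label{ell}
Let $|k|_\Yn\le\eta_*$ with $\eta_*$ small enough. Let $\omega=\Omega\circ\Theta^{-1}$ and $M=(\nabla^2\Delta^{-1}\omega)\circ\Theta$. Then $\|M\|_t\le C\|\Omega\|_t$, with $C$ independent of $N$.
\end{proposition}

\begin{proof}
The $L^2$ and $\dot W^{1,4}$ bounds follow from the Calder\'on--Zygmund theorem. It remains to bound $[M]$. Normalize $\|\Omega\|_t=1$, so that $[\Omega]\le1$ and $|\Omega|_{L^\infty}\le CN$. These two bounds and the assumption on $k$ are invariant under $y\mapsto ay$ and under exchange of the coordinates. So it suffices to bound $\nabla_zM$ in $C_z^{1/2}$, and the differences $M^\sigma-M^{\sigma'}$, on $\mathcal U=\{\frac13<|y_1|<3,\ |y_2|<3\}$. We work on $\mathcal U'=\{\frac14<|y_1|<4,\ |y_2|<4\}$. There $\nabla\Theta$ differs from a constant matrix $I+O(\eta_*)$ by $O(\eta_*/N)$ in $C^{1,1/2}$.

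\emph{Step 1: a first order equation.} Bi-Lipschitz maps and singular integrals preserve $BMO$, so $|\nabla^2\Delta^{-1}\omega|_{BMO}\le C$. Subtracting a quadratic polynomial from the stream function, we obtain $\psi$ with
\[|\psi|_{W^{2,4}(\DD_{10})}\le C,\qquad\Delta\psi=\omega-\omega_{\rm av},\]
where $\omega_{\rm av}=O(N)$ is the average of $\omega$ on $\DD_{10}$. Set
\[F=\Omega-\omega_{\rm av},\qquad G=(\de_1\psi-i\de_2\psi)\circ\Theta,\qquad H=\de_1G .\]
In the variable $y$, the equation $(\de_1+i\de_2)(\de_1-i\de_2)\psi=\omega-\omega_{\rm av}$ becomes
\begin{equation}\label{CR}
\de_2G+m\,\de_1G=aF .
\end{equation}
Here $m$ and $a$ are $-i+O(\eta_*)$, and their gradients are $O(\eta_*/N)$ in $C^{1/2}$. Differentiating,
\begin{equation}\label{Heq}
\de_2H+m\,\de_1H=f-H\de_1m,\qquad f=a\,y_1^{-1}\de_{z_1}\Omega+F\de_1a .
\end{equation}
Since $F=O(N)$ is multiplied by $\de_1a=O(1/N)$, we have $|f|_{C_z^{1/2}}\le C$ on $\mathcal U'$. The interior $W^{1,4}$ estimate for the elliptic operator $\de_2+m\de_1$, applied to difference quotients of $G$ in $y_1$, bounds $H$ in $W^{1,4}\subset C^{1/2}$ on compact subsets of $\mathcal U'$.

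\emph{Step 2: tangential regularity.} Let $\mathcal S$ be the multiplier $\xi_1/(\xi_2-i\xi_1)$. The kernel of $\Delta_j\mathcal S$ is $4^j(\de_1K)(2^jy)$ with $K$ a Schwartz function, so it has integral zero on each horizontal line. Therefore $|\Delta_j\mathcal Sq|_{L^\infty}\le C2^{-j/2}\sup_{y_2}|q(\cdot,y_2)|_{C^{1/2}}$, and
\begin{equation}\label{tang}
|\mathcal Sq|_{L^2}+|\mathcal Sq|_{C^{1/2}(\RR^2)}\le C\Big(|q|_{L^2}+\sup_{y_2\ne0}|q(\cdot,y_2)|_{C^{1/2}}\Big).
\end{equation}
Take $\vartheta\in C_c^\infty(\mathcal U')$ equal to $1$ on $\mathcal U$, and $\vartheta_1\in C_c^\infty(\mathcal U')$ equal to $1$ on the support of $\vartheta$. By \eqref{Heq}, the function $W=\de_1(\vartheta H)\in L^2$ solves
\[W=\mathcal S\big(q-\vartheta_1(m+i)W\big),\qquad q=\vartheta(f-H\de_1m)+H(\de_2\vartheta+m\de_1\vartheta).\]
For this $q$ the right side of \eqref{tang} is bounded. Also $|\vartheta_1(m+i)|_{C^{1/2}}\le C\eta_*$. The Neumann series for $W$ thus converges both in $L^2$ and in $L^2\cap C^{1/2}$, and $|\de_1H|_{C^{1/2}(\mathcal U)}\le C$. Now \eqref{Heq} bounds $\de_2H$ in $C_z^{1/2}$. Since $\de_{z_i}=y_i\de_i$, we obtain $|H|_{C_z^{1,1/2}}\le C$ on $\mathcal U$.

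\emph{Step 3: conclusion.} By \eqref{CR} and the chain rule, on $\mathcal U$ we have
\[M=M_0+\operatorname{Re}(A_1F+A_2H).\]
The matrix $M_0$ is constant, and the matrices $A_j$ are bounded with $|\nabla A_j|_{C^{1/2}}\le C/N$. Their oscillation on $\mathcal U$ is also $O(1/N)$. Together with $|F|\le CN$, $[F]\le1$ and Step 2, this gives both required bounds.
\end{proof}

\section{Leading Order Model Estimate}\label{modelest}

In this section we prove Proposition \ref{P}. We seek $\omega(t)=\Omega(t)\circ\Theta_t^{-1}$, where $\Theta_t$ is given by \eqref{Theta} with $k=k(t,s)$. Let $\Kn$ be the set of pairs $(k,\Omega)$, continuous on $[0,T]\times\RR$ and $[0,T]\times\RR^2$ respectively, such that for every $t$
\[\Omega(t)\text{ is even},\qquad\|\Omega(t)\|_t\le C_1\delta,\qquad|k(t)|_\Yn\le C_2\eta .\]
In cases (a) and (b) we also require that $k=0$ and that $\Omega$ be odd-odd. The set $\Kn$ is nonempty, convex, and closed under locally uniform convergence. We will choose $C_1$, then $C_2$, then $\eta_0$. Constants $C'$ may depend on $C_1$ and $C_2$, while constants $C$ do not. By the choice of $\eta_0$, each $C'\eta$ is as small as we wish.

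\subsection{The velocity in straightened coordinates}

Given $(k,\Omega)\in\Kn$, let $\omega=\Omega\circ\Theta^{-1}$, and let $u$ be the odd vector field with $\nabla u=\nabla\nabla^\perp\Delta^{-1}\omega$. Put $U=Bx+u$ and $V=U\circ\Theta$. Lemma \ref{emb} and Proposition \ref{ell} give
\begin{equation}\label{Uest}
|(\nabla U)\circ\Theta-LD|_\An\le C(1+C_1)\delta N=C(1+C_1)\eta\lambda .
\end{equation}
Define functions $p_i,r_i$ of $(t,s)$ by
\[V(e^s,0)=e^s(-p_1,\ r_1+p_1k_1),\qquad V(0,e^s)=e^s(r_2-p_2k_2,\ p_2).\]
With primes denoting $\de_s$, set
\[\nu_1=r_1+p_1(2k_1+k_1'),\qquad\nu_2=r_2-p_2(2k_2+k_2'),\qquad P(y)=\begin{pmatrix}0&\nu_2(s(y))\\ \nu_1(s(y))&0\end{pmatrix},\]
and
\begin{equation}\label{vdef}
v=(\nabla\Theta)^{-1}(V-Py),\qquad w_i=v_i/y_i .
\end{equation}
If $\de_tk=\nu$, then $Py=\de_t\Theta$, and $v$ is the field $U$ written in the moving coordinates $y$.

\begin{lemma}\label{vlem}
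The field $v$ is odd and tangent to both axes. Moreover
\begin{gather}
|p_i-L|_\Yn+|r_i|_\Yn\le C(1+C_1)\eta\lambda,\label{pr}\\
|\nabla v-LD|_{L^\infty}\le C'\eta\lambda,\qquad[w_i]\le C\lambda/N .\label{vw}
\end{gather}
\end{lemma}

\begin{proof}
The part $LDx$ of $U$ contributes exactly $L$ to $p_i$ and $0$ to $r_i$. Let $\tilde V=V-LD\Theta$ and $f(s)=e^{-s}\tilde V(e^s,0)$. Then $f'+f=q$, where $q(s)=\de_1\tilde V(e^s,0)$. Since $\nabla\tilde V$ is continuous away from the origin, \eqref{Thest} and \eqref{Uest} give
\[|q|_{L^\infty}+N|q'|_{C^{1/2}}\le C(1+C_1)\eta\lambda .\]
The formulas $f(s)=\int_0^\infty e^{-a}q(s-a)\,da$ and $f''=q'-f'$ yield the same bound for $|f|_\Yn$. The other axis is identical, and \eqref{pr} follows because $\Yn$ is an algebra.

Consequently $|P|_\An\le C'\eta\lambda$ and $|\nabla(Py)|\le C'\eta\lambda$. With \eqref{Thest} and \eqref{Uest}, this gives the bound on $\nabla v$. By the definition of $\nu$, we have $V-Py=-p_1y_1\de_1\Theta$ on the $y_1$-axis and $V-Py=p_2y_2\de_2\Theta$ on the $y_2$-axis. So $v$ is tangent to the axes.

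It remains to bound $[w_2]$, the case of $w_1$ being symmetric. We have $v=Qy$, where
\[Q=(\nabla\Theta)^{-1}\Big(\int_0^1\nabla V(ay)\,da-P\Big),\qquad|Q|_\An\le C\lambda .\]
On $\Sigma$ the function $s$ does not depend on $y_2$. Differentiating $\nabla\Theta\,v=V-Py$ in $y_2$ there gives
\[\nabla\Theta\,\de_2v=\de_2V-\Big(\nu_2+k_2'Q_{11}+k_2'\frac{y_2}{y_1}Q_{12}\Big)e_1 .\]
On $\Sigma$, both $k_2'$ and $k_2'y_2/y_1$ are $O(1/N)$ in $C_z^{1,1/2}$. So the $\An$ norm of $\de_2v$, computed on $\Sigma$, is at most $C\lambda$. The same holds for $w_2=\int_0^1\de_2v_2(y_1,ay_2)\,da$.

Elsewhere we use $w_2=Q_{22}+Q_{21}y_1/y_2$. Let $|y_2|=|y_1|/2$ and $\bar y=(y_1,-y_2)$. Both $w_2$ and $Q$ change by $O(\lambda/N)$ from $y$ to $\bar y$, while $y_1/y_2=\pm2$ changes sign. Hence $Q_{21}(y)=O(\lambda/N)$ on these lines, and so $|Q_{21}|\le C(1+|\zeta|)\lambda/N$ everywhere. Thus $Q_{21}y_1/y_2=\pm e^{-\zeta}Q_{21}$ is $O(\lambda/N)$ in $C_z^{1,1/2}$ on $\{\zeta\ge-5\}$. This region overlaps $\Sigma$, and the two together cover each quadrant.
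\end{proof}

Let $Y_t$ be the flow of $v$. It preserves each quadrant, and in logarithmic coordinates it solves $\dot z=w$. Since $w_i$ is an average of $\de_iv_i$, every trajectory satisfies
\begin{equation}\label{traj}
|\dot z|\le C\lambda,\qquad\text{and, in cases (b) and (c),}\qquad|\dot\zeta/\Lambda'-1|\le C'\eta\le\tfrac12 .
\end{equation}
In particular, $z$ moves by at most $C\eta N$ during $[0,T]$. Next, $T[w]\le C\eta$. By Gronwall's inequality, the four flow maps in $z$ between any two times have gradients bounded in $C^{1/2}$, and they differ from each other by at most $C$. Finally, composition with $Y_\tau\circ Y_t^{-1}$ multiplies the $L^2$ and $\dot W^{1,4}$ norms by at most $e^{C\lambda|t-\tau|}\le e^{N|t-\tau|/T}$. Therefore
\begin{equation}\label{transport}
\|f\circ Y_\tau\circ Y_t^{-1}\|_t\le C\|f\|_\tau,\qquad0\le\tau\le t\le T .
\end{equation}

\subsection{The fixed point}

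We define a map $(k,\Omega)\mapsto(\tilde k,\tilde\Omega)$ on $\Kn$.

\medskip\noindent\textbf{The initial data.}
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-2N,-N]$ and supported in $[-2N-1,-N+1]$, with derivatives bounded independently of $N$. Let $\varsigma=-\sgn(y_1y_2)$ in cases (a) and (b), and $\varsigma=-\sgn\kappa$ in case (c). In case (a) set
\[\Omega_0=\delta\varsigma\chi(z_1)\chi(z_2).\]
In the other cases, let $z(\tau)$ and $\zeta(\tau)$ be the coordinates of $Y_\tau(y)$, and set
\begin{equation}\label{data}
\Omega_0(y)=\Omega_*(y)+\frac{\delta\varsigma}2\int_0^Tg(\Lambda(\tau))\,\chi(z_1(\tau))\,\phi(\zeta(\tau))\,\Lambda'(\tau)\,d\tau .
\end{equation}
Thus each particle carries the value that the signal takes around the time when the particle crosses the diagonal. In case (b), $\Omega_*=0$. In case (c), $\Omega_*=\delta\chi_0(e^{4N}y)$, where $\chi_0\in C_c^\infty(\DD_1)$ is radial, $0\le\chi_0\le1$, and $\chi_0=1$ on $\DD_{1/2}$.

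By \eqref{traj}, the second term in \eqref{data} is bounded by $\delta$ and supported in $z\in[-\frac52N,-\frac12N]^2$, away from the support of $\Omega_*$. For starting points in a unit ball of the $z$-plane, the integrand vanishes outside a time interval on which $\Lambda$ varies by at most $C$. Also $\chi(z_1(\tau))\phi(\zeta(\tau))$ is bounded in $C_z^{1,1/2}$. Hence, in all three cases,
\[|\Omega_0|_{L^\infty}\le\delta,\qquad|\nabla\Omega_0|_{L^\infty}\le C\delta e^{4N},\qquad\|\Omega_0\|_0\le C\delta .\]

\medskip\noindent\textbf{The new vorticity.}
Let
\begin{equation}\label{duh}
\tilde\Omega(t)=\Omega_0\circ Y_t^{-1}+\int_0^t(R\omega(\tau))\circ\Theta_\tau\circ Y_\tau\circ Y_t^{-1}\,d\tau .
\end{equation}
By Proposition \ref{ell} and \eqref{transport}, $\|\tilde\Omega(t)\|_t\le C\delta+CTC_1\delta$. This is at most $C_1\delta$ if $C_1=2C$ and $\eta_0$ is small. The required symmetries are preserved.

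\medskip\noindent\textbf{The new separatrices.}
Let $\tilde k$ solve the linear transport equations
\begin{equation}\label{keq}
\begin{aligned}
\de_t\tilde k_1&=r_1+p_1(2\tilde k_1+\tilde k_1'),&\tilde k_1(T)&=0,\\
\de_t\tilde k_2&=r_2-p_2(2\tilde k_2+\tilde k_2'),&\tilde k_2(0)&=0 .
\end{aligned}
\end{equation}
In cases (a) and (b), symmetry gives $r_i=0$, so $\tilde k=0$. In case (c) we have $p_i\ge\lambda/3$, so each equation is damped in the direction in which it is solved. We treat $\tilde k_2$; reversing time gives the same bounds for $\tilde k_1$. Integrating along characteristics and using \eqref{pr}, we get $|\tilde k_2|\le C(1+C_1)\eta$. The derivative $q=\tilde k_2'$ solves
\[\de_tq+p_2q'+(2p_2+p_2')q=r_2'-2p_2'\tilde k_2 .\]
The part $L(t)$ of $p_2$ only translates $q$ and damps it at rate $2L\ge\lambda$. The rest satisfies $|p_2-L|_{C^{2,1/2}}\le C'\eta\lambda$. The usual H\"older estimate for transport equations therefore gives
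\[|q(t)|_{C^{1,1/2}}\le C\int_0^te^{-\lambda(t-\tau)/2}\,\frac{(1+C_1)\eta\lambda}N\,\big(1+|q(\tau)|_{C^{1,1/2}}\big)\,d\tau .\]
Hence $|\tilde k|_\Yn\le C(1+C_1)\eta$, and we choose $C_2=C(1+C_1)$.

\medskip\noindent\textbf{Compactness and continuity.}
We have shown that the map sends $\Kn$ to itself. Its image is bounded and locally equicontinuous. In space this follows from $W^{1,4}\subset C^{1/2}$ and the $\Yn$ bound, and in time from \eqref{duh} and \eqref{keq}. So the image is relatively compact for locally uniform convergence.

Suppose that a sequence in $\Kn$ converges locally uniformly. Then so do the functions $k'$, by interpolation, and the vorticities $\omega$. The latter are bounded in $L^2\cap C^{1/2}$, so the parts of the singular integral for $\nabla u$ near the singularity and near infinity are uniformly small. Hence $\nabla u$ converges locally uniformly in $(t,x)$. The same reasoning shows that $\nabla u$ is jointly continuous. It follows that $p_i$, $r_i$ and $v$ converge locally uniformly. Their Lipschitz constants are uniformly bounded, so the flows converge, and with them $\Omega_0$, $\tilde\Omega$ and $\tilde k$. The map is therefore continuous, and the Schauder--Tychonoff theorem gives a fixed point.

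At the fixed point $\de_tk=\nu$. By \eqref{vdef}, $\Phi_t=\Theta_t\circ Y_t\circ\Theta_0^{-1}$ is then the flow of $U$, and \eqref{duh} reads
\begin{equation}\label{duh2}
\omega(t)=\omega_0\circ\Phi_t^{-1}+\int_0^t(R\omega(\tau))\circ\Phi_\tau\circ\Phi_t^{-1}\,d\tau .
\end{equation}
This is \eqref{EB}. From now on $C_1$ and $C_2$ are absorbed into $C$.

Of the general bounds in Proposition \ref{P}, only the weighted ones remain. The weight $\langle x\rangle^5$ belongs to the Muckenhoupt class $A_4(\RR^2)$, so Riesz transforms are bounded on $L^4(\langle x\rangle^5dx)$. Composition with $\Phi_\tau\circ\Phi_t^{-1}$ has norm at most $e^{C\lambda|t-\tau|}$ on this space. The Picard iteration for the linear equation \eqref{duh2} thus converges both there and in $L^2$, and it gives $|\langle x\rangle^{5/4}\omega|_{L^4}\le e^{CN}$. The same bound follows for $\nabla u$. In particular $\omega\in L^{4/3}$, so $u$ is the usual decaying Biot--Savart velocity. Hardy's inequality $||x|^{1/4}u|_{L^4}\le C||x|^{5/4}\nabla u|_{L^4}$ and the bound $|u|_{L^4}\le C|\omega|_{L^{4/3}}$ complete the proof of \eqref{decay}.

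\subsection{The velocity gradient at the origin}

The integral in \eqref{duh} has $\|\cdot\|_t$ norm $O(T\delta)$. By Lemma \ref{emb} and Proposition \ref{ell}, it contributes $O(T\delta N)$ to $\nabla u(t,0)$. The transported bump $\Omega_*$ is bounded by $\delta$, constant inside an annulus of logarithmic width $O(1+\lambda T)$, and zero outside it. So it contributes $O(\delta(1+\lambda T))$. Both errors are $O(\eta\delta N)$.

Let $\Omega^0(t)$ be the remaining part of $\Omega_0\circ Y_t^{-1}$. It vanishes near the origin. Its contributions to $\de_2u_2(t,0)$ and $R\omega(t,0)$ are the integrals of $\Omega^0\circ\Theta^{-1}$ against
\[K_1(x)=-\frac{x_1x_2}{\pi|x|^4}\qquad\text{and}\qquad K_2(x)=\kappa\,\frac{x_2^2-x_1^2}{\pi|x|^4},\]
respectively. We have $K_i(\Theta(y))\det\nabla\Theta=K_i(y)+O(\eta|y|^{-2})$ and $|y|^{-2}dy=\frac12\sech\zeta\,dz_1d\zeta$. On the support of $\Omega^0$, $z_1$ ranges over an interval of length $O(N)$. So replacing $\Theta$ by the identity costs $O(\eta\delta N)$. On each quadrant, with the sign $\varsigma$ of the relevant case,
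\begin{equation}\label{kern}
\varsigma K_1\,dy=\frac1{4\pi}\sech^2\zeta\,dz_1d\zeta,\qquad\varsigma K_2\,dy=\frac{|\kappa|}{2\pi}\sech'\zeta\,dz_1d\zeta .
\end{equation}

In case (a), $\varsigma\Omega^0/\delta$ is the indicator function of the square $[-2N,-N]^2$, except within distance $C\eta N$ of its boundary. Since $\int\sech^2=2$, we obtain (a).

In cases (b) and (c), $\Omega^0(t,y)$ is the second term of \eqref{data}, taken along the trajectory that is at $y$ at time $t$. Let $z,\zeta$ be the coordinates of $y$, and put $a=\Lambda(\tau)-\Lambda(t)$. By \eqref{traj},
\[\zeta(\tau)=\zeta+a+O(\eta|a|),\qquad z_1(\tau)=z_1+O(|a|).\]
Both $\phi(\zeta(\tau))$ and $\phi(\zeta+a)$ vanish unless $|a|\le2(1+|\zeta|)$. It follows that
\[\Omega^0(t,y)=\frac{\delta\varsigma}2\,\mathbf 1_{[-2N,-N]}(z_1)\Big((\phi*g)(\Lambda(t)-\zeta)+O\big(\eta(1+|\zeta|)^2\big)\Big),\]
unless $z_1$ is within $C(1+|\zeta|)$ of $-N$ or $-2N$. The exceptional set contributes $O(\delta)$. Integrating against \eqref{kern} and summing over the four quadrants gives (b) and (c). This completes the proof of Proposition \ref{P}. \qed

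\section{Remainder Estimate}\label{remainder}

We now insert small copies of solutions of the model into a solution of \eqref{ER}. Let $J_\rho$ denote mollification by a nonnegative radial kernel supported in $\DD_\rho$.

\begin{proposition}\label{glue}
There is $K\ge2$, depending only on $R$, with the following property. Let $n\ge2$ and $T\le1$. Let $\bar\omega$ be a smooth solution of \eqref{ER} on $[0,T]$ with
\[\bar\omega_0\in C_c^\infty(\DD_1),\qquad|\nabla\bar\omega_0|_{L^\infty}\le e^n,\qquad|\nabla\bar u|_{L^\infty}\le n .\]
Let $X_j(t)$ be at most four trajectories of $\bar u$, initially at mutual distance at least $e^{-n}$. Let $\omega^j$ be solutions of \eqref{EB} as in Proposition \ref{P}, with $B=B_j(t)=\nabla\bar u(t,X_j(t))$. Suppose that $|\nabla u^j|_{L^\infty}\le n$ and that the left side of \eqref{decay} is at most $e^n$ for each $j$. Set $\rho=e^{-Kn}$ and
\[\omega_0=\bar\omega_0+\sum_j(J_\rho\omega_0^j)\Big(\frac{x-X_j(0)}\rho\Big).\]
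Then the solution $\omega$ of \eqref{ER} is smooth on $[0,T]$, and
\begin{gather}
|\nabla(u-\bar u)|_{L^\infty}\le1+\sum_j|\nabla u^j|_{L^\infty},\qquad|\nabla(u-\bar u)|_{L^4}\le e^{-n},\label{g1}\\
|\nabla u(t,\tilde X_j(t))-B_j(t)-\nabla u^j(t,0)|\le1,\label{g2}
\end{gather}
where $\tilde X_j$ is the trajectory of $u$ starting at $X_j(0)$.
\end{proposition}

\begin{proof}
All constants below are independent of $K$. Every smooth solution obeys
\begin{equation}\label{W14}
\frac d{dt}|\nabla\omega|_{L^4}\le C(1+|\nabla u|_{L^\infty})|\nabla\omega|_{L^4}.
\end{equation}
Hence $|\nabla\bar u|_{C^{1/2}}\le e^{Cn}$. Now dilate space by the factor $\rho^{-1}$, keeping the same notation, so that the copies have unit size. Then
\begin{equation}\label{flat}
|\nabla\bar u(x)-B_j|\le e^{Cn}\rho^{1/4}|x-X_j|^{1/4},\qquad|X_i-X_j|\ge e^{-2n}\rho^{-1}\quad(i\ne j).
\end{equation}
By \eqref{decay} and interpolation on unit balls,
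\begin{equation}\label{tail}
|u^j(x)|+|\nabla u^j(x)|\le e^{Cn}\langle x\rangle^{-1/4}.
\end{equation}
In what follows, $\omega^j$ and $u^j$ are evaluated at $x-X_j(t)$. The approximate solution $\omega^a=\bar\omega+\sum\omega^j$, with velocity $u^a$, satisfies $\de_t\omega^a+u^a\cdot\nabla\omega^a-R\omega^a=\dv F$, where
\[F=\sum_j\Big(\big(\bar u-\bar u(X_j)-B_j(x-X_j)\big)\omega^j+\big(\bar\omega-\bar\omega(X_j)\big)u^j\Big)+\sum_{i\ne j}u^i\omega^j .\]
By \eqref{flat} and \eqref{decay}, the first sum has $L^4$ norm at most $e^{Cn}\rho^{1/4}$. So does the second, by \eqref{tail} and \eqref{decay}, because each point is at distance at least $\frac12|X_i-X_j|$ from $X_i$ or from $X_j$.

The remainder $d=u-u^a$ solves
\[\de_td+u\cdot\nabla d+d\cdot\nabla u^a+\nabla\pi=Ad-F^\perp,\qquad\dv d=0 .\]
Initially $|d(0)|_{L^4}\le C\sum|J_\rho\omega_0^j-\omega_0^j|_{L^{4/3}}\le e^{Cn}\rho$. Consider a time interval starting at $0$ on which $|\nabla d|_{L^\infty}\le1$. Since $\dv(u\cdot\nabla d)=\dv(d\cdot\nabla u)$, we have $|\nabla\pi|_{L^4}\le Cn|d|_{L^4}+C|F|_{L^4}$. The $L^4$ energy estimate gives $|d|_{L^4}\le e^{Cn}\rho^{1/4}$. By \eqref{W14} and \eqref{decay}, $|\nabla^2d|_{L^4}\le e^{Cn}$. The Gagliardo--Nirenberg inequality then yields
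\[|\nabla d|_{L^\infty}\le C|d|_{L^4}^{1/4}|\nabla^2d|_{L^4}^{3/4}\le e^{Cn}\rho^{1/16},\]
and the same bound holds for $|d|_{L^\infty}$ and $|\nabla d|_{L^4}$. For large $K$ this is less than $\frac12$. By continuity, the solution is smooth and these bounds hold on all of $[0,T]$.

Undoing the dilation preserves $L^\infty$ norms of velocity gradients and multiplies their $L^4$ norms by $\rho^{1/2}$. This gives \eqref{g1}. For \eqref{g2} we remain in the dilated variables. Each $u^j$ is odd, so it vanishes at its own center. By \eqref{flat} and \eqref{tail}, $|u(X_j)-\dot X_j|\le e^{Cn}\rho^{1/16}$, and hence $|\tilde X_j-X_j|\le e^{Cn}\rho^{1/16}$. Since $|\nabla u^a|_{C^{1/2}}\le e^{Cn}$, another use of \eqref{tail} bounds the left side of \eqref{g2} by $e^{Cn}\rho^{1/32}$. This is at most $1$ for large $K$.
\end{proof}

\section{Main Results}\label{main}

\subsection{The three layers}

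Call a smooth solution of \eqref{ER} on $[0,T]$ \emph{$(\delta,n)$-admissible} if it is odd-odd and
\[\omega_0\in C_c^\infty(\DD_1),\qquad\omega_0=0\text{ on }\DD_{e^{-n}},\qquad|\nabla\omega_0|_{L^\infty}\le e^n,\qquad|\nabla u|_{L^\infty}\le\delta n .\]

\begin{proposition}\label{step}
There are $T,c,K_0>0$, depending only on $R$, with the following property. Let $0<\delta\le1$ and $n\ge K_0/\delta$, and let $\bar\omega$ be $(\delta,n)$-admissible. Then there is a $(\delta,K_0n)$-admissible solution $\omega$ such that $\omega_0-\bar\omega_0$ is supported in $\DD_{e^{-n}}$,
\[|\omega_0-\bar\omega_0|_{L^\infty}=\delta,\qquad\sup_{t\le T}|\nabla(u-\bar u)|_{L^4}\le3e^{-n},\]
and
\begin{equation}\label{growth}
|\omega(t)|_{L^\infty}\ge\delta(1+cnt),\qquad0\le t\le T/2 .
\end{equation}
\end{proposition}

\begin{proof}
We will choose a small $\gamma$, then a small $\epsilon$, then a large $K_0$. Set
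\[T=\epsilon^4,\qquad\ell=\delta n/\epsilon^2 .\]
Then $\ell T\ge\epsilon^2K_0$ is as large as we wish. The constants in $O(\cdot)$ do not depend on $\gamma$ or $\epsilon$.

We apply Propositions \ref{P} and \ref{glue} three times. Each time, the parameter in Proposition \ref{glue} is taken to be $C_\epsilon n$, with $C_\epsilon$ a large constant depending on $\epsilon$ and on the step. We take $C_\epsilon$ so large that the hypotheses hold, that $\rho<\frac12e^{-5N}$, and that the new data lie in the disk about the origin on which the earlier data vanish. The solution stays odd-odd, so its velocity gradient at the origin is always a multiple of $D$.

\medskip\noindent\textbf{First layer: strain.}
Use case (a) with $B=\nabla\bar u(t,0)$, $\eta=\epsilon^2$ and $\delta N=\frac\pi2\ell$, and insert the layer at the origin. Since $|B|\le\epsilon^2\ell$, \eqref{g2} shows that the new gradient at the origin is $L_1(t)D$, where
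\[L_1=\ell(1+O(\epsilon^2)).\]

\medskip\noindent\textbf{Second layer: oscillation.}
We write $\Lambda_i=2\int_0^tL_i$. Use case (b) with $B=L_1D$, $\eta=\epsilon$ and $\delta N=\epsilon\ell$, so that $\lambda=\ell$. Take $g=\cos$ on $[0,\Lambda_1(T)]$, and insert the layer at the origin. The new gradient there is $L_2D$, with $L_2=\ell(1+O(\epsilon))$ on $[0,T]$.

The kernels $h_i$ are even and positive, and $h_i(\sigma)+|h_i'(\sigma)|\le Ce^{-|\sigma|}$. We have $h_i*\cos=a_i\cos$ with $a_i>0$, because $\sech$ and $\sech^2$ have positive Fourier transforms and $\int\phi\cos>0$. Hence
\begin{equation}\label{L2}
L_2/\ell=1+\epsilon a_1\cos\Lambda_1+O(\epsilon^2+\epsilon e^{-\ell t}),\qquad0\le t\le T/2 .
\end{equation}

\medskip\noindent\textbf{Third layer: growth.}
Let $X_1$ be the trajectory of the current solution that starts at $(e^{-n'},e^{-n'})$. By \eqref{W14}, the velocity gradient has $C^{1/2}$ norm at most $e^{C_\epsilon n}$, and $|X_1(t)|\le e^{C_\epsilon n-n'}$. If $n'$ is a large multiple of $n$, the gradient along $X_1$ is therefore $L_2D+E$ with $|E|\le1$. Use case (c) for this matrix, with $\eta=\epsilon^2$ and $N=n$, so that again $\lambda=\ell$. Define the signal by
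\[g(\Lambda_2(t))=\tfrac12\big(1-\gamma\sin\Lambda_1(t)\big),\qquad0\le t\le T .\]
Insert the resulting solution $\omega^1$ at $X_1$. At the three mirror images of $X_1$, insert the reflections of $\omega^1$ with the signs that make the sum odd-odd. These solve the reflected models, since $R$ commutes with coordinate reflections. Call the resulting solution $\omega$. For large $K_0$, all assertions other than \eqref{growth} follow from Proposition \ref{P} and \eqref{g1}.

Along $\tilde X_1$ the vorticity starts at $\delta$ and has time derivative $R\omega$. The diagonal matrix $L_2D$ does not contribute to $R\omega$. By \eqref{g2} and case (c),
\begin{equation}\label{ode}
\omega(t,\tilde X_1(t))\ge\delta+\delta n\Big(\int_0^tf\,d\tau-C\epsilon^2t\Big)-Ct,\qquad f=(h_2'*g)\circ\Lambda_2 .
\end{equation}
For $t\le T/2$ we split
\[\int_0^tf\,d\tau=\frac1{2\ell}\int_0^{\Lambda_2(t)}(h_2'*g)(\sigma)\,d\sigma+\int_0^tf\,\Big(1-\frac{L_2}\ell\Big)\,d\tau=I_1+I_2 .\]

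In $I_1$, the constant part of $g$ contributes the integrand $\frac12\big(h_2(\sigma)-h_2(\sigma-\Lambda_2(T))\big)$. Its integral is at least $(c-Ce^{-\ell T/2})\min(\Lambda_2(t),1)$. The other part of $g$ contributes $O(\gamma\min(\Lambda_2(t),1))$ to the integral, since $h_2$ and $h_2'$ are both integrable. Fixing $\gamma$ small, we obtain
\[I_1\ge c\min(t,1/\ell).\]

For $I_2$, note that $d\Lambda_1/d\Lambda_2=1+O(\epsilon)$ and $h_2'*\sin=a_2\cos$. Hence
\[f=-\tfrac12\gamma a_2\cos\Lambda_1+O(\epsilon+e^{-\ell t}).\]
Combining this with \eqref{L2} and $\int_0^t\cos^2\Lambda_1\,d\tau\ge ct$, we get
\[I_2\ge c\gamma\epsilon t-C\epsilon^2t-C\epsilon\min(t,1/\ell).\]
For small $\epsilon$, the bracket in \eqref{ode} is thus at least $c\gamma\epsilon t$. The term $Ct$ is absorbed because $\delta n\ge K_0$. This proves \eqref{growth}.
\end{proof}

From now on $T_0=T/2$, and $K_0$ is absorbed into the constants.

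\subsection{Proof of Theorem \ref{T1}}

Apply Proposition \ref{step} with $\bar\omega=0$ and $n=c_0/\alpha$, where $c_0=(K_0+1)^{-1}\log\frac32$. The condition $n\ge K_0/\delta$ holds for $\alpha\le c\delta$. Since $1/\delta\le e^n$, the $C^\alpha$ seminorm of $\omega_0$ is at most
\[(2\delta)^{1-\alpha}e^{K_0n\alpha}\le2\delta e^{(K_0+1)n\alpha}=3\delta .\]
The lower bound is \eqref{growth}. The upper bound follows by integrating $|R\omega|\le C|\nabla u|\le C\delta n$ along trajectories. \qed

\subsection{Proof of Theorem \ref{T2}}

Let $n_j=K_1^j/\delta$, with $K_1\ge K_0$ a large constant. Start from $\omega^{(0)}=0$, and obtain $\omega^{(j)}$ from $\omega^{(j-1)}$ by Proposition \ref{step} with $n=n_j$. The increments of the data are odd-odd and are supported in disjoint annuli that shrink to the origin. So they sum to a mean zero function $\omega_0$, smooth away from the origin, with $|\omega_0|_{L^\infty}=\delta$.

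\medskip\noindent\textbf{Existence and uniqueness.}
The difference $\omega_0-\omega_0^{(j)}$ is bounded by $1$, has mean zero, and is supported in $\DD_{e^{-n_{j+1}}}$. Hence $|u_0-u_0^{(j)}|_{L^2}\le Ce^{-2n_{j+1}}$. Let $v$ be any weak solution with datum $u_0$. Since $v\in L^\infty_tH^1$ and $\de_tv\in L^\infty_tH^{-1}$, we may test the equation for $v-u^{(j)}$ against $v-u^{(j)}$. This gives
\[|v(t)-u^{(j)}(t)|_{L^2}\le Ce^{Cn_j-2n_{j+1}},\]
which tends to zero if $K_1$ is large. So there is at most one weak solution. The same estimate shows that $u^{(j)}$ is a Cauchy sequence in $C([0,T_0];L^2)$. It is bounded in $L^\infty_tH^1$, because $R$ is bounded on $L^2$. Its limit $u$ is therefore a weak solution. By Proposition \ref{step},
\begin{equation}\label{L4}
|\omega(t)-\omega^{(j)}(t)|_{L^4}\le Ce^{-n_{j+1}}.
\end{equation}

\medskip\noindent\textbf{Lower bound.}
By \eqref{W14}, $|\omega^{(j)}(t)|_{C^{1/2}}\le e^{Cn_j}$. Together with \eqref{growth} and $\delta\ge1/n_j$, this shows that $|\omega^{(j)}(t)|\ge\frac\delta2(1+cn_jt)$ on a disk of area $e^{-Cn_j}$, with $C$ independent of $K_1$. By \eqref{L4}, for large $K_1$ the average of $|\omega(t)|$ over this disk is at least $\frac\delta4(1+cn_jt)$. H\"older's inequality gives
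\begin{equation}\label{low}
|\omega(t)|_{L^p}\ge e^{-Cn_j/p}\,\frac\delta4(1+cn_jt)\ge c\delta(1+n_jt),\qquad p\ge n_j .
\end{equation}
Choosing $j$ with $n_j\le p<K_1n_j$ proves the lower bound in \eqref{Lp}.

\medskip\noindent\textbf{Upper bound.}
The increment $\nabla(u^{(j)}-u^{(j-1)})$ is $O(\delta n_j)$ in $L^\infty$ and $O(e^{-n_j})$ in $L^4$. Interpolating, and using $\delta n_j\ge1$, we find for $p\ge4$ that
\[|\nabla u^{(j)}|_{L^p}\le C\delta\sum_in_ie^{-4n_i/p}\le C\delta p .\]
Since $|R\omega^{(j)}|\le C|\nabla u^{(j)}|$ pointwise, $|\omega^{(j)}(t)|_{L^p}\le C\delta(1+tp)$. This bound passes to the limit.

\medskip\noindent\textbf{Continuous data.}
Repeat the construction with amplitude $\delta_j=2^{-j}\delta$ at step $j$. Choose $n_j\ge\max(K_1n_{j-1},K_0/\delta_j)$ so large that $\omega^{(j-1)}$ is $(\delta_j,n_j)$-admissible and $\delta_jn_j\ge j\theta(n_j)$. The datum is now continuous. The proofs of existence, uniqueness and \eqref{low} are unchanged, and they give $|\omega(t)|_{L^{n_j}}\ge cjt\,\theta(n_j)$. \qed

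\subsection{Proof of Theorem \ref{T3}}

Let $|f|_{\mathcal B}=|f|_{L^2}+|f|_{B^0_{\infty,1}}$. Riesz transforms are bounded on $\mathcal B$, and $\mathcal B\subset L^\infty$. Vishik's estimate \cite{V} states that, for every measure preserving bi-Lipschitz homeomorphism $\Phi$ of $\RR^2$,
\[|f\circ\Phi|_{B^0_{\infty,1}}\le C\big(1+\log(|\nabla\Phi|_{L^\infty}|\nabla\Phi^{-1}|_{L^\infty})\big)|f|_{B^0_{\infty,1}} .\]
Let $\Phi_t$ be the flow of $u$, and let $\Gamma(t)=\int_0^t|\nabla u|_{L^\infty}$. The H\"older bound on $\omega_0$ gives
\[|\Delta_j(\omega_0\circ\Phi_t^{-1})|_{L^\infty}\le C\delta\min\big(1,(2^{-j}e^\Gamma)^\alpha\big).\]
We sum this over $j\ge0$, add the low frequencies, and apply Vishik's estimate to the integral in \eqref{duh2}. The result is
\[|\omega(t)|_{\mathcal B}\le C_0\delta\Big(\frac1\alpha+\Gamma(t)\Big)+C_0(1+\Gamma(t))\int_0^t|\omega(\tau)|_{\mathcal B}\,d\tau .\]
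Suppose that $|\omega|_{\mathcal B}\le8C_0\delta/\alpha$ on $[0,t]$, where $t\le c\sqrt{\alpha/\delta}\le c$. Then $\Gamma\le C\delta t/\alpha$. For small $c$ we get $\Gamma\le1/\alpha$ and $C_0t(1+\Gamma)\le\frac14$, and so $|\omega(t)|_{\mathcal B}\le4C_0\delta/\alpha$. By continuity, $|\nabla u|_{L^\infty}\le C\delta/\alpha$ on the whole interval. The solution is therefore smooth there, and integrating $R\omega$ along trajectories gives the stated bound. \qed

\end{document}
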